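\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{Def}[theo]{Definition}

\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}

\begin{document}

\title{An optimal grid-drawing algorithm for 5c-triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A 5c-triangulation is a triangulation of the pentagon in which no cycle of length at most 4 encloses a vertex.
We show that every 5c-triangulation with $n$ vertices has a planar straight-line drawing on the square grid of side $\lceil 2n/5\rceil-1$, and that it can be computed in linear time.
This side length is the best possible, for every $n$ for which 5c-triangulations exist.
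The same grid suffices for all 5-connected plane graphs with at least five outer vertices, and for these it is optimal up to an additive constant.
The area bound for such graphs thus drops from about $n^2/4$ to $4n^2/25$.
The algorithm uses the 5c-woods of Bernardi, Fusy and Liang to find two large disjoint matchings in the dual graph, whose edges are drawn vertically and horizontally.
\keywords{Schnyder structures, grid drawing, 5-connected plane graphs}
\end{abstract}

\section{Introduction}\label{sec:intro}

Around 1990, de Fraysseix, Pach and Pollack~\cite{FPP} and Schnyder~\cite{Schnyder} proved that a plane graph with $n$ vertices has a planar straight-line drawing on a grid of linear width and height; Schnyder's grid has size $(n-2)\times(n-2)$. Higher connectivity allows for smaller grids. For 4-connected plane graphs with at least four outer vertices, He~\cite{He97} obtained a $W\times H$ grid with $W+H\leq n$, and Miura, Nakano and Nishizeki~\cite{MNN} reached the size $(\lceil n/2\rceil-1)\times\lfloor n/2\rfloor$, which is tight.

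The last case is that of 5-connected graphs, where it was not known how much more can be saved~\cite{Miura18}. For those with at least five outer vertices, the best bound we are aware of is $W+H\leq n-2$, due to Miura~\cite{Miura22,Miura24}, so that the area bound is still about $n^2/4$. Bernardi, Fusy and Liang~\cite{BFL} found the analogue of Schnyder woods in this setting. Their \emph{5c-woods} are defined on \emph{5c-triangulations}, a class containing the maps obtained from a 5-connected triangulation by deleting a vertex of degree~5. They proved that 5c-woods give a planar barycentric drawing in linear time. That drawing lies in a regular pentagon, and is not a grid drawing.

In this article we determine the exact size of the square grid needed for 5c-triangulations. We give a linear-time algorithm which draws any 5c-triangulation with $n$ vertices on a grid of size
\[
\big(\lceil 2n/5\rceil-1\big)\times\big(\lceil 2n/5\rceil-1\big)
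\]
(Theorem~\ref{thm:main}), and we show that there is no value of $n$ for which a smaller square is enough (Theorem~\ref{thm:lower}); see Figure~\ref{fig:ico} for an example. The upper bound extends to all 5-connected plane graphs with at least five outer vertices (Corollary~\ref{cor:5conn}).

Unlike the barycentric drawing of~\cite{BFL}, ours does not display rotational symmetries. On the other hand, it has a better worst-case vertex resolution, and it is a rectangle-of-influence drawing, so that it also improves on the bound of~\cite{Miura24}.

\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=.7]
\draw[gray!30] (0,0) grid (4,4);
\draw[thick] (4,4)--(4,0)--(1,0)--(0,1)--(0,4)--cycle;
\draw[thick] (1,1)--(1,2)--(2,3)--(3,2)--(3,1)--cycle;
\draw[thick] (1,0)--(1,1)--(0,1)--(1,2)--(0,4)--(2,3)--(4,4)--(3,2)--(4,0)--(3,1)--cycle;
\foreach \x/\y in {1/1,1/2,2/3,3/2,3/1} \draw[thick] (2,2)--(\x,\y);
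\foreach \x/\y in {4/4,4/0,1/0,0/1,0/4,1/1,1/2,2/3,3/2,3/1,2/2} \fill (\x,\y) circle (2.5pt);
\end{tikzpicture}
\caption{The output of the algorithm for the icosahedron minus a vertex ($n=11$).}\label{fig:ico}
\end{figure}

The article has two parts. Section~\ref{sec:combin} is combinatorial. We use a 5c-wood to give each arc one of 20 directions, and we select two disjoint sets of about $3n/5$ edges each, which are to be drawn vertically and horizontally. Section~\ref{sec:algo} turns these sets into coordinates, proves planarity and optimality, and ends with further properties and open questions. A few proofs are deferred to the appendix.

Several ingredients have antecedents. Keeping the best of the trees of a Schnyder wood is a standard way to save space in one dimension; see e.g.~\cite{BLM,LLS,ZH}. Our grouping of the directions into four quadrants is essentially a \emph{regular edge labeling}~\cite{He93}, or \emph{transversal structure}~\cite{Fusy}. Obtaining coordinates as increasing functions on two acyclic orientations is the approach of~\cite{He93,census}, and the lower bound uses nested cycles, as in~\cite{FPP,MNN}. What is new is the count of the edges that can be made axis-parallel (Lemma~\ref{lem:four}), and the exchange argument which brings the width and the height below $2n/5$ simultaneously (Section~\ref{sec:balance}).

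\section{Directions and matchings for triangulations of the pentagon}\label{sec:combin}

\subsection{Definitions about triangulations and labelings}

We write $[a:b]$ for $\{a,a+1,\ldots,b\}$, possibly reduced modulo 5, 10 or 20. The $W\times H$ \emph{grid} is $[0:W]\times[0:H]$. Drawings of a plane graph are required to respect its embedding and its outer face. Each edge $\{u,v\}$ gives two opposite \emph{arcs} $(u,v)$ and $(v,u)$. A vertex, edge, arc or corner is \emph{inner} unless it is incident to the outer face.

Let $G$ be a plane graph whose outer face is bounded by a simple 5-cycle, whose inner faces are triangles, and which has at least one inner vertex. It is a \emph{5c-triangulation} if no cycle of length at most 4 has a vertex in its interior. In that case $G$ is simple and its outer cycle has no chord. If $G$ has $n$ vertices, then it has $2n-7$ inner faces. The outer vertices are called $v_i$, $i\in\ZZ_5$, in clockwise order, and we represent $\ZZ_5$ by $[-2:2]$.

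We use 5c-woods in their incarnation as corner labelings. The \emph{jump} from a corner with label $i\in\ZZ_5$ to a corner with label $j\in\ZZ_5$ is the representative of $j-i$ in $[0:4]$.

\begin{Def}[\cite{BFL}]
A \emph{5c-labeling} of $G$ gives each inner corner a label in $\ZZ_5$, in such a way that:
\begin{enumerate}
\item[(L0)] The inner corners at $v_i$ have label $i$.
\item[(L1)] Clockwise around an inner vertex, five jumps are equal to $1$ and the others are equal to $0$.
\item[(L2)] Clockwise around an inner face, the labels are $i,i+2,i+3$ for some $i\in\ZZ_5$.
\end{enumerate}
\end{Def}

We rely on the following result; see \cite[Sec.~2.3 and~3.1]{BFL}, and also~\cite{grand}.

\begin{theo}[Bernardi, Fusy, Liang]\label{thm:BFL}
Every 5c-triangulation has a 5c-labeling, and one can be computed in linear time. Moreover, every inner vertex $v$ is joined to the five outer vertices by five paths that pairwise meet only at $v$.
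\end{theo}

\subsection{Directions of arcs}\label{sec:directions}

Let $G$ be a 5c-triangulation with $n$ vertices, endowed with a 5c-labeling. Consider an inner arc $a=(u,v)$ and its four incident corners, in the following cyclic order: left of $a$ at $u$, right of $a$ at $u$, right of $a$ at $v$, left of $a$ at $v$. Let $\ell$ be the label of the second one. The four successive jumps are alternately in $\{0,1\}$ and in $\{1,2\}$. Their sum is a multiple of 5, hence is equal to 5. This leaves four patterns, and we define the \emph{direction} $\theta(a)\in\ZZ_{20}$ as follows:
\[
\begin{array}{c|cccc}
\text{jumps}\ &\ (1,1,1,2)\ &\ (1,2,0,2)\ &\ (1,2,1,1)\ &\ (0,2,1,2)\\ \hline
\theta(a) & 4\ell+7 & 4\ell+8 & 4\ell+9 & 4\ell+10
\end{array}
\]
For the outer arcs we set $\theta(v_\ell,v_{\ell+1})=4\ell+7$ and $\theta(v_{\ell+1},v_\ell)=4\ell+17$. One can think of $\theta(a)$ as a clockwise angle, in units of $\pi/10$.

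Reversing an arc turns the first pattern into the third, and the second into the fourth, with $\ell$ replaced by $\ell+2$. Hence the directions of opposite arcs differ by 10. Their common value modulo 10 is called the \emph{class} of the edge.

An inner face has \emph{type} $i$ if its vertices $u,v,w$, in clockwise order, carry the labels $i,i+2,i+3$. We then call $\{u,v\}$ its \emph{right side}, $\{v,w\}$ its \emph{base}, and $\{w,u\}$ its \emph{left side}. Its \emph{clockwise arcs} are $(u,v),(v,w),(w,u)$; they have the face on their right. A \emph{boundary face} is an inner face incident to an outer edge.

\begin{lem}\label{lem:directions}
The directions have the following properties.
\begin{enumerate}
\item[(D1)] For each inner face $u,v,w$ of type $i$ there are $\lambda,\rho\in\{0,1,2\}$ such that
\[
\theta(u,v)=4i+10-\rho,\qquad \theta(v,w)=4i+15,\qquad \theta(w,u)=4i+\lambda .
\]
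There is exactly one boundary face of each type. Its outer edge is its base, and it has $\lambda=\rho=2$.
\item[(D2)] An edge of odd class is the base of exactly one inner face. An edge is the right (resp.\ left) side of at most one face of each type.
\item[(D3)] For every inner vertex $v$ and every $c\in\ZZ_{20}$, some arc starting at $v$ has its direction in $[c:c+4]$.
\item[(D4)] For every $i\in\ZZ_5$, exactly $n-3$ edges have their class in $[4i-1:4i+1]$.
\end{enumerate}
\end{lem}

\begin{proof}
The jump along $(v,w)$ is 1, so $\theta(v,w)=4(i+2)+7$, whether this arc is inner or outer. The jumps along $(u,v)$ and $(w,u)$ are 2, so these arcs are inner by (L0), and their directions are in $[4\ell+8:4\ell+10]$ with $\ell=i$ and $\ell=i+3$ respectively. The outer edge $\{v_{i+2},v_{i+3}\}$ is the base of a face of type $i$. For this face the jumps around $v$ and $w$ vanish, so $(u,v)$ has the second pattern and $(w,u)$ has the fourth. This proves (D1).

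By (D1), a clockwise arc of an inner face lies on the base if and only if its direction is $3$ modulo $4$. An edge of odd class has exactly one arc with such a direction, and this arc has an inner face on its right. Moreover, the type of a face and the class of its right (resp.\ left) side determine the direction of the clockwise arc on that side. This proves (D2).

Say that an arc has \emph{color} $i$ if its direction is in $[4i-1:4i+1]$. For an inner arc this means that the labels on its left and right at its initial vertex are $i+2$ and $i+3$ (so these are the colors of the 5c-wood of~\cite{BFL}). By (L0) and (L1), exactly one arc of color $i$ starts at each of the $n-5$ inner vertices, and no inner arc of color $i$ starts at an outer vertex. Exactly two outer arcs have color $i$, and (D4) follows.

By (D1), from one clockwise arc of a face to the next the direction increases by $5+\rho$, $5+\lambda$ and $10-\lambda-\rho$. Thus
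\begin{equation}\label{eq:turn}
\text{the three increments around an inner face are in $[5:10]$ and have sum $20$.}
\end{equation}
Hence, from one arc starting at an inner vertex to the next one in clockwise order, the direction increases by a number in $[0:5]$. These directions are not all equal, since all five colors occur. So they go around $\ZZ_{20}$ in steps of at most 5, which gives (D3). \qed
\end{proof}

We split $\ZZ_{20}$ into four \emph{quadrants}
\[
\mathrm{NE}=[-2:2],\qquad \mathrm{SE}=[3:7],\qquad \mathrm{SW}=[8:12],\qquad \mathrm{NW}=[13:17].
\]
By~\eqref{eq:turn}, each increment around a face advances by one or two quadrants, and the total is four. Therefore:
\begin{enumerate}
\item[(D5)] \emph{Starting from a suitable one, the three clockwise arcs of an inner face lie in three clockwise consecutive quadrants.}
\end{enumerate}
An arc is \emph{eastward} if it is in NE or SE, and \emph{northward} if it is in NW or NE. By (D5), exactly one clockwise arc of an inner face $f$ differs from the two others as to being eastward. Its edge is called the \emph{$x$-long} edge of $f$. An edge is \emph{$x$-short} if it is the $x$-long edge of no inner face. We define \emph{$y$-long} and \emph{$y$-short} in the same way, using northward arcs. Table~\ref{tab:faces} is read off from (D1).

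\begin{table}[h!]
\centering
\caption{Classes of the edges of an inner face, and its long edges.}\label{tab:faces}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{r|c|c|r|l|l}
type & left side & right side & base & $x$-long edge & $y$-long edge\\
 & $\lambda=0,1,2$ & $\rho=0,1,2$ & & & \\ \hline
$-2$ & $2,3,4$ & $2,1,0$ & $-3$ & left & right if $\lambda=0$, else base\\
$-1$ & $-4,-3,-2$ & $-4,5,4$ & $1$ & base if $\lambda=2$, else right & left\\
$0$ & $0,1,2$ & $0,-1,-2$ & $5$ & left & right\\
$1$ & $4,5,-4$ & $4,3,2$ & $-1$ & right & base if $\rho=2$, else left\\
$2$ & $-2,-1,0$ & $-2,-3,-4$ & $3$ & left if $\rho=0$, else base & right
\end{tabular}
\end{table}

\begin{remark}\label{rk:sym}
Two symmetries will be used. First, adding a constant to all labels and to the indices of the outer vertices gives a 5c-labeling, in which the types are shifted. Second, reflecting $G$ and negating all labels and indices gives a 5c-labeling. This \emph{mirror symmetry} negates directions, classes and types, and exchanges left with right, $\lambda$ with $\rho$, and $x$ with $y$.
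\end{remark}

\subsection{Four matchings}\label{sec:matchings}

\begin{Def}\label{def:flat}
An \emph{$x$-matching} is a set of $x$-short edges with classes in $[-3:1]$, no two of which are on the same inner face. A \emph{$y$-matching} is a set of $y$-short edges with classes in $[-1:3]$, no two of which are on the same inner face. A \emph{flat pair} $(M,N)$ consists of an $x$-matching $M$ containing $\{v_0,v_1\}$ and a $y$-matching $N$ containing $\{v_{-1},v_0\}$, such that $M\cap N=\emptyset$.
\end{Def}

For a set $M$ of edges we let $\omega(M)=n-1-|M|$. We will see in Section~\ref{sec:algo} that a flat pair $(M,N)$ gives a drawing on the $\omega(M)\times\omega(N)$ grid. Our flat pairs are assembled from the following sets:
\begin{itemize}
\item $X$ is the set of edges of class in $[-3:-1]$ that are not the left side of a face of type $2$;
\item $X'$ is the set of $x$-short edges of class in $[-2:1]$;
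\item $Y$ is the set of edges of class in $[1:3]$ that are not the right side of a face of type $-2$;
\item $Y'$ is the set of $y$-short edges of class in $[-1:2]$.
\end{itemize}
Let $t_i$ be one plus the number of inner faces of type $i$, so that
\begin{equation}\label{eq:sum}
\textstyle\sum_{i\in\ZZ_5}t_i=2n-2 .
\end{equation}
Let $k_x$ be the number of non-boundary faces of type $2$ with $\lambda=2$, and let $k_y$ be the number of non-boundary faces of type $-2$ with $\rho=2$.

\begin{lem}\label{lem:four}
The sets $X,X'$ are $x$-matchings, and $X\setminus X'$ is the set of all edges of class $-3$. The sets $Y,Y'$ are $y$-matchings, and $Y\setminus Y'$ is the set of all edges of class $3$. Moreover $X\cap Y=X'\cap Y=X\cap Y'=\emptyset$, and
\[
\omega(X)\leq t_2-k_x,\qquad \omega(Y)\leq t_{-2}-k_y,\qquad \omega(X')\leq t_0,\qquad \omega(Y')\leq t_0 .
\]
\end{lem}

\begin{proof}
By mirror symmetry it is enough to treat $X$, $X'$, $X\cap Y$ and $X'\cap Y$. We refer to Table~\ref{tab:faces} throughout.

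The only $x$-long edges of class in $[-3:-1]$ are left sides of faces of type 2. The only faces with two edges of class in $[-3:-1]$ have type 2, and one of the two edges is then the left side. Hence $X$ is an $x$-matching. It contains all edges of class $-3$, and its other edges are in $X'$. There are $t_2-2-k_x$ faces of type 2 with $\lambda\leq1$. So (D4) with $i=2$ gives $|X|\geq n-3-(t_2-2-k_x)$, that is, $\omega(X)\leq t_2-k_x$.

In an inner face, the two clockwise arcs that are not on the $x$-long edge lie in NE and SE, or in SW and NW. Only one of their edges has class in $[-2:2]$, so $X'$ is an $x$-matching. Let $b$ be the number of edges of class $-2$. By (D4) with $i=0$, there are $b+n-3$ edges of class in $[-2:1]$. A face whose $x$-long edge has class in $[-2:1]$ is of one of three kinds: type $0$ with $\lambda\leq 1$, type $2$ with $\rho=0$, or type $-1$ with $\lambda=2$. There are at most $t_0-2$ faces of the first kind, because the boundary face of type 0 has $\lambda=2$. A face of the second or third kind has a clockwise arc of direction $18$, so there are at most $b$ such faces in total. Hence $|X'|\geq n-3-(t_0-2)$, that is, $\omega(X')\leq t_0$.

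The sets $X$ and $Y$ involve different classes, so they are disjoint. Suppose that $e\in X'\cap Y$. Then $e$ has class 1, so by (D2) it is the base of a face of type $-1$. This face has $\lambda\leq1$ because $e$ is $x$-short. It is therefore not a boundary face, and $e$ lies on a second inner face, either as the left side of a face of type 0 or as the right side of a face of type $-2$. The first case contradicts $e\in X'$, and the second contradicts $e\in Y$. \qed
\end{proof}

The edges $\{v_0,v_1\}$ and $\{v_{-1},v_0\}$ have classes $-3$ and $3$, so $(X,Y)$ is a flat pair. As $2$ and $-2$ are consecutive in $\ZZ_5$, a suitable shift of the labels gives, by~\eqref{eq:sum},
\begin{equation}\label{eq:perimeter}
\omega(X)+\omega(Y)\leq t_2+t_{-2}\leq 4(n-1)/5 .
\end{equation}

\subsection{Existence and computation of balanced flat pairs}\label{sec:balance}

Averaging bounds the sum in~\eqref{eq:perimeter} but not its two terms, since four of the five numbers $t_i$ may be above their mean. The main result of this section is that both terms can be controlled.

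\begin{theo}\label{thm:pair}
Let $G$ be a 5c-triangulation with $n$ vertices, endowed with a 5c-labeling. After a suitable shift of the labels, there is a flat pair $(M,N)$ such that $\omega(M)$ and $\omega(N)$ are both at most $\lceil 2n/5\rceil-1$. It can be computed in linear time.
\end{theo}

The idea is to move from $X$ toward $X'$, and from $Y$ toward $Y'$, along augmenting paths in the sense of matching theory. Say that two edges of the symmetric difference $X\triangle X'$ are \emph{linked} if they lie on a common inner face. The connected components for this relation are paths and cycles alternating between $X\setminus X'$ and $X'\setminus X$. We call \emph{$x$-path} a component with more edges in $X'$ than in $X$. It has the form
\[
e_0,d_1,e_1,\ldots,d_m,e_m\qquad(m\geq0),
\]
where the edges $e_j$ are in $X'\setminus X$ and the edges $d_j$ have class $-3$. Each $d_j$ is an inner edge, since its two links use different faces. There are at least $|X'|-|X|=\omega(X)-\omega(X')$ $x$-paths.

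For a set $\cP$ of $x$-paths, let $X[\cP]$ be obtained from $X$ by removing the edges $d_j$ and adding the edges $e_j$ of every path in $\cP$. An edge of $X$ sharing an inner face with an added edge is linked to it, and so has been removed. Hence $X[\cP]$ is an $x$-matching. It still contains the outer edge $\{v_0,v_1\}$, and $\omega(X[\cP])=\omega(X)-|\cP|$. We define \emph{$y$-paths} and $Y[\cQ]$ in the same way from $Y$ and $Y'$.

A \emph{conflict} is an edge lying both on an $x$-path and on a $y$-path. It has class $-1$, $0$ or $1$, and belongs to $X'\cap Y'$. By the disjointness statement of Lemma~\ref{lem:four}, $(X[\cP],Y[\cQ])$ is a flat pair as soon as no path of $\cP$ shares an edge with a path of~$\cQ$. The next lemma, proved in Appendix~\ref{app:conflicts}, says that there are few conflicts.

\begin{lem}\label{lem:conflicts}
The number $k$ of conflicts of class $0$ is at most $\min(k_x,k_y)$. Moreover, let $\Gamma$ be the bipartite multigraph whose nodes are the $x$-paths and the $y$-paths, and in which each conflict of class $\pm1$ joins the two paths containing it. Then $\Gamma$ is a forest.
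\end{lem}

\noindent\emph{Proof of Theorem~\ref{thm:pair}.}
Let $s=\lceil 2n/5\rceil-1$, and call $i\in\ZZ_5$ \emph{small} if $t_i\leq s$. By~\eqref{eq:sum} we have $\sum_i t_i\leq 5s+3$, so some index is small. If two consecutive indices are small, we shift them to $2$ and $-2$, and take $(X,Y)$. Otherwise we can shift the labels so that the set of small indices is $\{0\}$ or $\{0,-2\}$. Let
\[
p=\omega(X)-s,\qquad q=\omega(Y)-s,\qquad r=s-t_0\geq 0 .
\]
By Lemma~\ref{lem:four}, there are at least $p+r$ $x$-paths and at least $q+r$ $y$-paths. If $q\leq0$, we take $(X[\cP],Y)$ for any set $\cP$ of $\max(p,0)$ $x$-paths. The case $p\leq 0$ is similar.

Suppose now that $p,q\geq1$. Then $t_{-2}\geq\omega(Y)>s$, so $0$ is the only small index, and by mirror symmetry we may assume $q\leq p$. Lemmas~\ref{lem:four} and~\ref{lem:conflicts} give $t_2\geq s+p+k$ and $t_{-2}\geq s+q+k$. Since $t_1,t_{-1}\geq s+1$, we get
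\[
5s+3\ \geq\ (s-r)+2(s+1)+(s+p+k)+(s+q+k),
\]
that is, $r\geq p+q+2k-1$. At most $k$ $x$-paths contain a conflict of class 0. We can therefore select $2p+q-1$ $x$-paths containing no such conflict, and $p+2q-1$ $y$-paths. The selected paths induce a subforest of $\Gamma$ with $3(p+q)-2$ nodes, hence with at most $3(p+q-1)$ edges. Let $\cQ$ consist of $q$ selected $y$-paths of lowest degree in this subforest. The sum of their degrees is at most
\[
\frac{3q(p+q-1)}{p+2q-1}<p+q .
\]
Indeed $(p+q)(p+2q-1)-3q(p+q-1)=(p+q)(p-q-1)+3q$, which is equal to $q$ if $p=q$, and is at least $3q$ if $p>q$. So at most $p+q-1$ selected $x$-paths share an edge with a path of $\cQ$. Let $\cP$ consist of $p$ of the others. Then $(X[\cP],Y[\cQ])$ is a flat pair with $\omega(X[\cP])=\omega(Y[\cQ])=s$. The running time is discussed in Appendix~\ref{app:time}. \qed

\section{Grid-drawing algorithm for 5c-triangulations}\label{sec:algo}

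\subsection{Rows and columns}

Each edge of an $x$-matching saves one column, and each edge of a $y$-matching saves one row.

\begin{prop}\label{prop:coord}
Let $M$ be an $x$-matching. There is a function $x$ from the vertices of $G$ to $[0:\omega(M)]$ such that, for every eastward arc $(u,v)$,
\[
x(u)=x(v)\ \text{ if }\{u,v\}\in M,\qquad x(u)<x(v)\ \text{ otherwise.}
\]
Likewise, a $y$-matching $N$ gives a function $y$ with values in $[0:\omega(N)]$, with the same property for $N$ and the northward arcs.
\end{prop}

The function $x$ is obtained by contracting $M$ and sorting the resulting graph topologically. We check in Appendix~\ref{app:coord} that this is possible.

\subsection{Grid-drawing algorithm}

The \emph{5c-grid algorithm} has three steps:
\begin{enumerate}
\item Compute a 5c-labeling of $G$, and a flat pair $(M,N)$ as in Theorem~\ref{thm:pair}.
\item Compute the functions $x$ and $y$ given by Proposition~\ref{prop:coord}.
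\item Put each vertex $v$ at the point $(x(v),y(v))$, and join adjacent vertices by segments.
\end{enumerate}

\begin{theo}\label{thm:main}
Let $G$ be a 5c-triangulation with $n$ vertices, and let $s=\lceil 2n/5\rceil-1$. The 5c-grid algorithm runs in time $O(n)$ and outputs a planar straight-line drawing of $G$ on the $s\times s$ grid.
\end{theo}

The grid size follows from Theorem~\ref{thm:pair} and Proposition~\ref{prop:coord}. Planarity is proved in Section~\ref{sec:planarity}, and the time bound in Appendix~\ref{app:time}.

\begin{cor}\label{cor:5conn}
Every 5-connected plane graph with $n$ vertices, at least five of which are on the outer face, has a planar straight-line drawing on the square grid of side $\lceil 2n/5\rceil-1$. It can be computed in time $O(n)$.
\end{cor}

\begin{proof}
Add chords in the outer face to reduce its degree to 5, and triangulate all the other faces. In a 3-connected plane graph, two non-consecutive vertices of a face are not adjacent and share no other face. So the new graph is simple, and it is still 5-connected. A cycle of length at most 4 misses one of the five outer vertices, hence it would be a separator if it enclosed a vertex. The new graph is thus a 5c-triangulation. We draw it and erase the added edges. \qed
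\end{proof}

\subsection{Proof of planarity}\label{sec:planarity}

The argument applies to any flat pair $(M,N)$. By Proposition~\ref{prop:coord}, an arc in the quadrant NE (resp.\ SE, SW, NW) is drawn as a vector in the closed quadrant of the plane with the same name. This vector is nonzero, since $M\cap N=\emptyset$. Moreover neither $x$ nor $y$ is constant on an inner face, since the face has at most one edge in $M$ and at most one in $N$.

\begin{lem}\label{lem:faces}
Every inner face is drawn as a non-degenerate triangle, around which its clockwise arcs turn clockwise.
\end{lem}

\begin{proof}
By (D5), after rotating the plane by a multiple of $\pi/2$, the clockwise arcs are drawn, in order, as vectors $(\alpha,\beta)$, $(\gamma,-\delta)$ and $(-\alpha-\gamma,\delta-\beta)$, with $\alpha,\beta,\gamma,\delta\geq0$ and $\delta\leq\beta$. The determinant of the first two is $-\alpha\delta-\beta\gamma$. As neither coordinate is constant on the face, we have $\beta>0$ and $\alpha+\gamma>0$. If $\gamma>0$, the determinant is negative. If $\gamma=0$, then $\alpha>0$, and $\delta>0$ because the second vector is nonzero. The determinant is again negative. \qed
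\end{proof}

\begin{lem}\label{lem:outer}
The outer cycle is drawn as a convex polygon, possibly with flat angles, with its five vertices distinct and in clockwise order.
\end{lem}

\begin{proof}
By (D3), every inner vertex starts an arc with direction in $[2:6]$ and an arc with direction in $[12:16]$. Their classes are not in $[-3:1]$, so $x$ increases strictly along the first and decreases strictly along the second. Hence the extreme values of $x$, and likewise those of $y$, are attained at outer vertices.

The arcs of the cycle $(v_0,v_1,v_2,v_{-2},v_{-1})$ have directions $7,11,15,19,3$, so they lie in SE, SW, NW, NE, SE. The first is drawn vertically and the last horizontally. It follows that $v_0$ is the top right corner of the bounding box of the drawing, and that $v_1,v_2,v_{-2},v_{-1}$ lie on its right, bottom, left and top sides respectively. The five points are thus met in order during one clockwise tour of the box. Consecutive ones are distinct and there is a right angle at $v_0$, which proves the claim. \qed
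\end{proof}

We conclude by a standard covering argument, also used in~\cite{BFL}. Let $D$ be the closed disk formed by the inner faces, and let $\varphi:D\to\mathbb{R}^2$ be the piecewise affine map given by the drawing. By Lemma~\ref{lem:faces}, the number of triangles covering a generic point is the winding number of the outer polygon around that point. By Lemma~\ref{lem:outer} it is at most 1. Lemma~\ref{lem:faces} also shows that $\varphi$ maps every neighborhood of an interior point $z$ of $D$ onto a neighborhood of $\varphi(z)$. If $\varphi(z')=\varphi(z)$ for some $z'\neq z$ in $D$, then some open set near $\varphi(z)$ is covered twice, which is impossible. Finally $\varphi$ is injective on the boundary of $D$, by Lemma~\ref{lem:outer}. So $\varphi$ is injective and the drawing is planar.

\subsection{Optimality of the grid size}\label{sec:lower}

Let $s(G)$ be the least $s$ such that $G$ has a planar straight-line drawing on the $s\times s$ grid.

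\begin{theo}\label{thm:lower}
There is a 5c-triangulation with $n$ vertices if and only if $n=6$ or $n\geq11$. For each such $n$, the maximum of $s(G)$ over the 5c-triangulations with $n$ vertices is exactly $\lceil 2n/5\rceil-1$.
\end{theo}

We use two operations on a 5c-triangulation $G$. \emph{Adding a layer} means surrounding $G$ by a new pentagon $(v'_i)_{i\in\ZZ_5}$, and joining each $v_i$ to $v'_i$ and $v'_{i+1}$. \emph{Adding a cap} means choosing an outer vertex $v_i$ of degree at least 4, and joining a new outer vertex to $v_{i-1},v_i,v_{i+1}$, so that $v_i$ becomes inner. The following lemma is proved in Appendix~\ref{app:operations}.

\begin{lem}\label{lem:operations}
Adding a layer or a cap to a 5c-triangulation gives a 5c-triangulation. A cap can be added whenever there are more than $6$ vertices.
\end{lem}

\noindent\emph{Proof of Theorem~\ref{thm:lower}.}
Suppose that a 5c-triangulation has $m\in[2:5]$ inner vertices. They have degree at least 5 and there are $3m+2$ inner edges, so at least $2m-2$ edges join two inner vertices. But the inner vertices induce an outerplanar graph, since a cycle together with a vertex in its interior requires 6 vertices. This graph has at most $2m-3$ edges, a contradiction.

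For the other values of $n$, in view of Theorem~\ref{thm:main}, it suffices to construct a 5c-triangulation $G_n$ with $n$ vertices and $s(G_n)\geq\lceil 2n/5\rceil-1$. In a grid drawing, the bounding box of a cycle extends at least one unit beyond that of the vertices it encloses, on each of its four sides. Hence adding a layer increases $s$ by at least 2. Adding a cap does not decrease $s$.

Let $G_6$ be the wheel, for which $s(G_6)\geq2$. Adding a layer and then a cap gives $G_{11}$ and $G_{12}$, with $s\geq 4$. Next, consider the 5-connected triangulation with 14 vertices. It consists of two hexagons $(a_j)_{j\in\ZZ_6}$ and $(b_j)_{j\in\ZZ_6}$, with $a_j$ adjacent to $b_{j-1}$ and $b_j$, of a vertex $a$ adjacent to every $a_j$, and of a vertex $b$ adjacent to every $b_j$. Deleting $a_0$ gives a 5c-triangulation $G_{13}$ with outer cycle $(a,a_1,b_0,b_5,a_5)$. This cycle encloses the hexagon $(b_1,a_2,a_3,a_4,b_4,b)$, which encloses the two vertices $b_2$ and $b_3$. Hence $s(G_{13})\geq 1+2+2=5$. Adding caps gives $G_{14}$ and $G_{15}$, with $s\geq5$. This settles $n\in[11:15]$. For $n\geq16$ we obtain $G_n$ by adding a layer to $G_{n-5}$. \qed

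\begin{remark}
Corollary~\ref{cor:5conn} is optimal up to an additive constant. Take the snub dodecahedron, which is 5-connected and has 60 vertices, with a pentagon as outer face. For $n\geq 66$, glue $G_{n-55}$ into another pentagonal face. The resulting graph has $n$ vertices, it is 5-connected by the last statement of Theorem~\ref{thm:BFL}, and it needs a square of side at least $\lceil 2n/5\rceil-23$.
\end{remark}

\subsection{Variations and other properties}

\noindent\textbf{Half-perimeter and area.}
If the flat pair $(X,Y)$ is used directly, then~\eqref{eq:perimeter} gives a drawing on a $W\times H$ grid with $W+H\leq 4(n-1)/5$. For $n\equiv1\pmod 5$, the graph $G_n$ has $(n-1)/5$ nested pentagons around a vertex, so each of its grid drawings has $W,H\geq 2(n-1)/5$. For these $n$, the worst-case half-perimeter and area of 5c-triangulations are therefore exactly $4(n-1)/5$ and $4(n-1)^2/25$, even when all rectangular grids are allowed.

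\medskip

\noindent\textbf{Vertex resolution.}
If the grid is scaled so as to be inscribed in a circle of radius 1, then distinct vertices are at distance at least $\sqrt2/s>3.53/n$. For the barycentric drawing, the worst-case distance is asymptotically about $2.98/n$ with face-counting and $3.08/n$ with vertex-counting~\cite{BFL}.

\medskip

\noindent\textbf{Rectangles of influence.}
As in the drawings of~\cite{Miura24}, the open axis-parallel rectangle spanned by an edge never contains a vertex. Suppose that a vertex $z$ lies in such a rectangle. After a rotation by a multiple of $\pi/2$ (with the quadrants renamed accordingly), $z$ is in the open rectangle of an NE arc $(a,b)$, and on its left. Among these arcs, take the first one met by the horizontal ray going right from $z$. By Lemma~\ref{lem:outer}, the face on the left of $(a,b)$ is inner; let $c$ be its third vertex. By (D5), the quadrants of $(a,c)$ and $(c,b)$ are (NW,\,NE), (NW,\,SE) or (NE,\,SE). Being outside the triangle, $z$ is strictly on the left of one of these two arcs. But $z$ is on the right of any NW arc starting at $a$, and of any SE arc ending at $b$. So there are two cases: either $(a,c)$ is NE, $y(c)\geq y(b)$, and $z$ is on the left of $(a,c)$; or $(c,b)$ is NE, $x(c)\leq x(a)$, and $z$ is on the left of $(c,b)$. In both cases $z$ is in the open rectangle of this NE arc, which the ray meets before $(a,b)$. This is a contradiction.

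\medskip

\noindent\textbf{Open questions:}
\begin{itemize}
\item[Question 1.] What grid size is needed for 5-connected plane graphs whose outer face has degree 3 or 4? Corollary~\ref{cor:5conn} does not cover them.
\item[Question 2.] In Corollary~\ref{cor:5conn}, faces of degree 4 or more need not be drawn convex. Is there always a convex drawing on a square grid of side $2n/5+O(1)$?
\item[Question 3.] Our lower bound uses the fact that the outer face is prescribed. How much can be saved by choosing it?
\end{itemize}

\appendix
\section{Appendix}

This appendix contains the proofs of Proposition~\ref{prop:coord} and of Lemmas~\ref{lem:conflicts} and~\ref{lem:operations}, followed by the analysis of the running time.

\subsection{Proof of Proposition~\ref{prop:coord}}\label{app:coord}

We begin with an acyclicity criterion, proved by the minimal-cycle argument of \cite[Prop.~3.1]{BFL}. Let $\cA$ be a set of arcs of $G$ containing at least one arc of each edge. An arc of $\cA$ is \emph{one-way} if its opposite is not in $\cA$. A \emph{circuit} is a simple directed cycle of length at least 3 made of arcs of $\cA$. As $G$ is simple, any simple directed cycle of $\cA$ containing a one-way arc is a circuit.

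\begin{lem}\label{lem:acyclic}
Suppose that every inner vertex has an outgoing and an incoming one-way arc, and that no inner face is bounded by a circuit. Then $\cA$ has no circuit.
\end{lem}

\begin{proof}
Suppose otherwise, and let $C$ be a circuit enclosing as few faces as possible. Assume that $C$ encloses a vertex. By minimality, the one-way arcs between enclosed vertices form no directed cycle. Take a maximal directed path of such arcs, possibly reduced to one enclosed vertex, and extend it by a one-way arc at each end. The two new endpoints are on $C$. This path, completed by a portion of $C$ if its endpoints differ, is a circuit enclosing fewer faces. So $C$ encloses no vertex. It encloses no chord either, since an arc of $\cA$ on the chord would also give a smaller circuit. Thus $C$ bounds a face, a contradiction. \qed
\end{proof}

Now let $M$ be an $x$-matching, and let $\cA$ consist of the eastward arcs together with both arcs of each edge of $M$. By (D3), every inner vertex starts an arc with direction in $[2:6]$ and an arc with direction in $[12:16]$. Their edges are not in $M$, so the first arc and the opposite of the second are one-way arcs of $\cA$. In an inner face, the $x$-long edge and at least one other edge are not in $M$, and their eastward arcs run in opposite senses around the face. By Lemma~\ref{lem:acyclic}, $\cA$ has no circuit.

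In particular $M$ is a forest, with $n-|M|$ components when isolated vertices are counted. Contract these components, and orient the edges not in $M$ eastward. A loop or a simple directed cycle of the contracted graph would lift to a circuit of $\cA$. So the components can be numbered from $0$ to $n-|M|-1=\omega(M)$ in topological order, and we let $x(v)$ be the number of the component of $v$. The statement about $y$ follows by mirror symmetry.

\subsection{Proof of Lemma~\ref{lem:conflicts}}\label{app:conflicts}

Let $e$ be a conflict of class 0. It is an inner edge, since outer edges have odd classes. Let $f$ be the face on the right of its arc of direction 10. By (D1), either $f$ has type 0 and right side $e$, or $f$ has type 2, left side $e$, and $\lambda=2$. The first case is excluded because $e$ is $y$-short. So the base of $f$ has class 3, and belongs to $Y\setminus Y'$. It lies on the same $y$-path as $e$, hence is an inner edge. Thus $f$ is one of the faces counted by $k_x$. As $f$ determines $e$, we get $k\leq k_x$, and $k\leq k_y$ follows by mirror symmetry.

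We turn to the graph $\Gamma$. We first observe that
\begin{equation}\label{eq:nowalk}
\text{no nonempty closed walk of $G$ has all its directions in $[-4:4]$.}
\end{equation}
Indeed, let $\cA$ be the set of arcs with direction in $[-4:5]$. It contains exactly one arc of each edge. By (D3) every inner vertex has an outgoing and an incoming arc in $\cA$. By~\eqref{eq:turn}, the clockwise arcs of a face cannot have their directions within ten consecutive values, so no face is bounded by a circuit. Lemma~\ref{lem:acyclic} then gives~\eqref{eq:nowalk}.

Consider an $x$-path $e_0,d_1,\ldots,d_m,e_m$. By (D2), each $d_j$ is the base of a face $f_j$ of type $-2$, and one of the two links of $d_j$ uses $f_j$. The left side of $f_j$ is $x$-long, so the edge $e\in\{e_{j-1},e_j\}$ on $f_j$ is its right side, and has class $0$ or $1$. Define $\pi(e)$ to be the other edge in $\{e_{j-1},e_j\}$. By (D2), distinct indices $j$ give distinct edges $e$. So $\pi$ is well defined on all of $e_0,\ldots,e_m$ except one, which we call the \emph{root} of the path. Iterating $\pi$ moves along the path without turning back, hence leads to the root. Note that an edge of class $-1$ on an $x$-path has to be its root.

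For an edge $e$ of class in $[-2:2]$, let $\sigma(e)$ be the initial vertex of its NE arc. We claim that $(\sigma(e),\sigma(\pi(e)))$ is an arc with direction in $[2:4]$, whenever $\pi(e)$ is defined. Let $u,v,w$ be the vertices of the face $f_j$ with right side $e$, named as in (D1). We have
\[
\theta(u,v)=2-\rho,\qquad \theta(w,v)=17,\qquad \theta(u,w)=2+\lambda .
\]
In particular $\sigma(e)=u$. Let $(w,v),(v,z),(z,w)$ be the clockwise arcs of the other face on $d_j$. By (D1) there are two cases. Either this face has type 2, with $\rho=1$, right side $d_j$ and base $\{v,z\}$; or it has type $-1$, with $\lambda=1$, left side $d_j$ and right side $\{v,z\}$. In both cases $\{v,z\}$ is $x$-long and $\theta(z,w)\in[8:11]$. Hence $\pi(e)=\{z,w\}$ and $\sigma(\pi(e))=w$, which proves the claim.

By mirror symmetry each $y$-path has a root, an edge of class 1 on a $y$-path has to be its root, and the claim holds with $[-4:-2]$ in place of $[2:4]$. Consequently, if a conflict $e$ lies on an $x$-path or a $y$-path with root $e'\neq e$, then there is a nonempty walk from $\sigma(e)$ to $\sigma(e')$ with all its directions in $[-4:4]$.

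Orient the edges of $\Gamma$ given by conflicts of class $-1$ away from their $x$-path, and those given by conflicts of class $1$ away from their $y$-path. An edge leaving a node is given by the root of that node, so all outdegrees are at most 1. Hence any cycle of $\Gamma$, including one of length 2, is a directed cycle $P_1\to P_2\to\cdots\to P_h\to P_1$. Let $r_j$ be the root of $P_j$. Then $r_j$ lies on $P_{j+1}$, and $r_j\neq r_{j+1}$ because their classes are opposite. Concatenating the walks from $\sigma(r_j)$ to $\sigma(r_{j+1})$, for $j$ modulo $h$, contradicts~\eqref{eq:nowalk}. So $\Gamma$ is a forest.

\subsection{Proof of Lemma~\ref{lem:operations}}\label{app:operations}

Suppose that a layer is added to $G$. It is enough to join each inner vertex of the new graph to the five new outer vertices by paths that meet only at their start, since any cycle enclosing the vertex meets all five paths. For an inner vertex of $G$, we extend the paths of Theorem~\ref{thm:BFL} by the edges $\{v_i,v_i'\}$. Those paths also show that $v_i$ is joined to $v_{i+2}$ by a path $P$ whose other vertices are inner vertices of $G$. For $v_i$ we can thus take the paths $(v_i,v'_i)$, $(v_i,v'_{i+1})$, $(v_i,v_{i+1},v'_{i+2})$, $(v_i,v_{i-1},v'_{i-1})$, and $P$ followed by $(v_{i+2},v'_{i+3})$.

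Suppose that a cap $z$ is added at $v_i$, and that a cycle $C$ of length at most 4 encloses a vertex. Then $C$ passes through $z$. As the outer cycle of $G$ has no chord, the only triangles through $z$ are faces, so $C$ has length 4. If $C=(v_i,z,v_{i\pm1},u)$, then the triangle $(v_i,v_{i\pm1},u)$ of $G$ encloses the same vertices as $C$, which is impossible. Otherwise $C=(v_{i-1},z,v_{i+1},u)$, with $u\neq v_i$. The 4-cycle $(v_{i-1},v_i,v_{i+1},u)$ of $G$ encloses no vertex, so $v_i$ has degree at most 3 in $G$, again a contradiction.

Lastly, if no cap can be added, then each outer vertex has exactly one inner neighbor. Consecutive outer vertices have a common inner neighbor, so this neighbor is the same for all five, and $G$ is the wheel with 6 vertices.

\subsection{Time complexity}\label{app:time}

A 5c-labeling is computed in time $O(n)$ by Theorem~\ref{thm:BFL}. Counting the faces of each type determines the shift. The direction of an arc, and the membership of an edge in $X,X',Y,Y'$, depend on a bounded number of labels. The $x$-paths and $y$-paths are found by traversing two graphs of maximum degree 2. Each edge of $G$ is on at most one path of each kind, so one more scan of the edges gives the conflicts and the forest $\Gamma$. The set $\cQ$ is found by bucket-sorting the degrees, and $\cP$ by marking the neighbors of $\cQ$. Finally, each of the functions $x$ and $y$ requires one contraction of a forest and one topological sort. All these steps take time $O(n)$, which completes the proofs of Theorems~\ref{thm:pair} and~\ref{thm:main}.

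\end{document}
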